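\documentclass[11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newcommand{\EH}{Erd\H{o}s-Hajnal}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Parity Decides the Strong \EH\ Property\\ for Holes and Subdivisions with Prescribed Residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{frontmatter}
\begin{abstract}
A \emph{pure pair} in a graph consists of two disjoint sets of vertices with all or none of the possible edges between them. A class has the \emph{Strong \EH\ property} if its graphs have pure pairs of linear size. For hereditary classes this implies polynomial Clique-Stable Set separators, but Fox showed that it fails for perfect graphs, which are obtained by forbidding the holes and antiholes of length $5,7,9,\ldots$

We determine what happens when this sequence is replaced by an arbitrary arithmetic progression. The guaranteed size of a pure pair in an $n$-vertex graph is $\Theta(n)$ if the progression contains an even number, and $\Theta(n/\log n)$ otherwise. More precisely, for every integer $t\geq 1$ there is a pure pair with sides of size $\Omega(n^{1-1/t}/t)$ and $\Omega(n/t)$, with constants independent of $t$. For progressions of odd numbers this trade-off is sharp up to constant factors. We then prescribe an arithmetic progression of lengths for each edge of a fixed graph, and forbid the corresponding induced subdivisions and their complements. We prove that the resulting class has the Strong \EH\ property if and only if one of these subdivisions is bipartite. All such classes admit polynomial Clique-Stable Set separators.
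\end{abstract}
\begin{keyword}
Strong \EH\ property \sep pure pair \sep perfect graph \sep hole \sep Clique-Stable Set separation
\end{keyword}
\end{frontmatter}

\section{Introduction}

While looking for small linear descriptions of the Stable Set polytope of perfect graphs, Yannakakis \cite{Yan} introduced the following problem. A graph $G$ is known to two players. Alice receives a clique, Bob receives a stable set, and they have to decide whether these sets meet. He gave a protocol using $\mathcal O(\log^2 n)$ bits, and showed that a protocol with $\mathcal O(\log n)$ bits on a perfect graph would yield an extended formulation of polynomial size. It would also yield a polynomial \emph{Clique-Stable Set separator}, that is, a family of polynomially many cuts separating each clique from each stable set disjoint from it. In general graphs such separators need not exist \cite{Goos}, and Yannakakis' upper bound is now known to be tight \cite{Pab}.

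One of the main tools for restricted classes is the Strong \EH\ property of Fox and Pach \cite{FoxPach}, which asks for a pure pair of linear size. Bousquet, Lagoutte and Thomass\'e \cite{BLT} observed that in a hereditary class it provides polynomial separators. Bonamy, Bousquet and Thomass\'e \cite{BBT} established the property when all long holes and antiholes are forbidden. Chudnovsky, Scott, Seymour and Spirkl established it when a forest and its complement are forbidden \cite{PP1}, and when all subdivisions of a fixed graph and their complements are forbidden \cite{PP2}.

Perfect graphs are the graphs with no odd hole and no odd antihole \cite{SPGT}, and they are not covered by these results. Lagoutte and Trunck \cite{LT} proved the Strong \EH\ property for perfect graphs with no balanced skew-partition. However, Fox \cite{Fox} proved that the guaranteed size of a pure pair in a comparability graph is only $\Theta(n/\log n)$. He conjectured a lower bound of $n^{1-o(1)}$ for all perfect graphs, and Scott, Seymour and Spirkl \cite{PP5} proved it. In fact they showed that for each $t$, excluding one sufficiently long hole and one sufficiently long antihole gives a pure pair with sides of size $\eps n^{1-1/t}$ and $\eps n$. Their constant $\eps$ decreases at least exponentially with $t$.

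So forbidding all long lengths gives linear pure pairs, while forbidding the odd lengths does not. This raises two questions: which sets of lengths are enough, and how much is lost with the others? The analogous question for the chromatic number was studied by Scott and Seymour \cite{SSres}, who proved $\chi$-boundedness when the holes in any one residue class are forbidden. For pure pairs we show that there are exactly two possible behaviors.

\begin{theorem}\label{th:dichotomy}
Let $\Lambda$ be an infinite arithmetic progression of integers that are at least $4$. Let $p_\Lambda(n)$ be the largest $m$ such that every $n$-vertex graph with no hole and no antihole of length in $\Lambda$ has a pure pair of size at least $m$. Then
\[
p_\Lambda(n)=\begin{cases}\Theta(n)&\text{if $\Lambda$ contains an even number,}\\ \Theta(n/\log n)&\text{otherwise.}\end{cases}
\]
\end{theorem}

For example, forbidding the lengths divisible by $3$, or the even lengths above any fixed threshold, gives the Strong \EH\ property. Forbidding the lengths congruent to $1$ modulo $100$ gives pure pairs as large as those guaranteed in comparability graphs, up to a constant factor.

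Each case follows from a more general statement. For the second case, we find the trade-off between the sizes of the two sides, with the optimal dependence on $t$.

\begin{theorem}\label{th:tradeoff}
For every $\Lambda$ as above there is $c>0$ with the following property. If $G$ has $n\geq 2$ vertices and has no hole and no antihole of length in $\Lambda$, then for every integer $t\geq1$ it has a pure pair $(A,B)$ with
\[
|A|\geq c\,\frac{n^{1-1/t}}{t}\qquad\text{and}\qquad |B|\geq c\,\frac nt .
\]
On the other hand, for all $t\geq 1$ and $n\geq t\cdot16^t$, some comparability graph on $n$ vertices has no pure pair $(A,B)$ with $|A|\geq 100\,n^{1-1/t}/t$ and $|B|\geq 10\,n/t$.
\end{theorem}

For the first case, holes can be replaced by subdivisions of any graph. A \emph{pattern} assigns an arithmetic progression to each edge of a graph $H$. Its \emph{realizations} are the subdivisions of $H$ in which each edge becomes a path whose length lies in the assigned progression.

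\begin{theorem}\label{th:pattern}
Let $\Pi$ be a pattern, and let $\mathcal C_\Pi$ be the class of graphs $G$ such that neither $G$ nor $\overline G$ contains a realization of $\Pi$ as an induced subgraph. The following are equivalent:
\begin{itemize}
\item[(i)] $\mathcal C_\Pi$ has the Strong \EH\ property;
\item[(ii)] $\mathcal C_\Pi$ does not contain all perfect graphs;
\item[(iii)] some realization of $\Pi$ is bipartite.
\end{itemize}
\end{theorem}

Thus, among the classes $\mathcal C_\Pi$, containing the perfect graphs is the only obstruction. When the conditions hold, the Clique-Stable Set problem on $\mathcal C_\Pi$ can be solved with $\mathcal O(\log n)$ bits (Corollary~\ref{cor:CS}). We do not settle Yannakakis' question on extended formulations for the whole class of perfect graphs. We also do not know whether the lower bound $n/\log n$ extends from holes to all patterns.

Let us describe the proofs and their sources. For Theorem~\ref{th:tradeoff}, we rank a linear number of vertices so that an induced path of decreasing ranks can be closed into holes of all residues. Closing paths through two connected sets is standard in this area (see \cite{BBT,PP2,PP5}). The long path of decreasing ranks is found by adapting the work of Pach and Tomon on ordered graphs \cite{PT}, which extends the theorems on posets in \cite{Fox,FPT}. Their argument needs a linear order, whereas our ranking may have very large ties. We handle this by showing that either large ties do no harm, or the ranking can be rebuilt with small ones. Theorem~\ref{th:pattern} is deduced from the main theorem of \cite{PP2}, by means of a gadget that changes the length of a path by exactly $2$ modulo any given integer.

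Section~\ref{sec:def} gives the definitions, and Section~\ref{sec:sparse} recalls the results that allow us to work with sparse graphs. Section~\ref{sec:tradeoff} is devoted to Theorem~\ref{th:tradeoff}. In Section~\ref{sec:SEH} we prove Theorems~\ref{th:pattern} and~\ref{th:dichotomy}, and derive the consequences for Clique-Stable Set separation.

\section{Definitions}\label{sec:def}

Graphs are finite and simple unless stated otherwise, and logarithms are in base $2$. The \emph{length} $|P|$ of a path $P$ is its number of edges. A \emph{hole} is an induced cycle of length at least $4$, and an \emph{antihole} of $G$ is a hole of $\overline G$. For $X\subseteq V(G)$, we denote by $N(X)$ the set of vertices outside $X$ with a neighbor in $X$, and we set $N[X]=X\cup N(X)$. The set $X$ is \emph{connected} if $G[X]$ is.

\subsection{Pure pairs}

Two disjoint sets $A,B$ are \emph{complete} if all edges between them are present, and \emph{anticomplete} if there are none. In both cases $(A,B)$ is a \emph{pure pair}, and its \emph{size} is $\min(|A|,|B|)$. A class has the \emph{Strong \EH\ property} if there is $c>0$ such that each of its graphs on $n\geq2$ vertices has a pure pair of size at least $cn$.

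Let $G$ have $n\geq 2$ vertices. We say that $G$ is \emph{$\eps$-sparse} if all its degrees are less than $\eps n$. It is \emph{$(a,b)$-coherent} if it has no anticomplete pair $(A,B)$ with $|A|\geq a$ and $|B|\geq b$. In that case, if $|A|\geq a$, then fewer than $b$ vertices lie outside $N[A]$. Following \cite{PP2}, we call $G$ \emph{$\eps$-coherent} if it is $\eps$-sparse and $(\eps n,\eps n)$-coherent.

\subsection{Patterns}

A \emph{progression} is a set $\{\ell,\ell+q,\ell+2q,\ldots\}$ with $\ell,q$ positive integers; we call $q$ its \emph{difference}. A \emph{pattern} $\Pi$ consists of a graph $H$ and, for each edge $e$ of $H$, a progression $\Lambda_e$ of integers that are at least $2$. A \emph{realization} of $\Pi$ is obtained from $H$ by replacing each edge $e$ with a path whose length belongs to $\Lambda_e$, these paths being internally disjoint.

\subsection{Clique-Stable Set separation}

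A \emph{cut} $(B,W)$ is a partition of $V(G)$. It \emph{separates} a clique $K$ from a stable set $S$ if $K\subseteq B$ and $S\subseteq W$. A \emph{CS-separator} is a family of cuts such that each clique is separated from each stable set disjoint from it by at least one of them.

\section{Reducing to sparse graphs}\label{sec:sparse}

We use R\"odl's theorem in its maximum degree form (see also \cite{PP2}).

\begin{theorem}[\cite{Rodl}]\label{th:rodl}
For every graph $F$ and every $\eps>0$ there is $\delta>0$ such that every graph $G$ with no induced copy of $F$ has a set $X$ of at least $\delta|V(G)|$ vertices for which one of $G[X]$ and $\overline G[X]$ has maximum degree less than $\eps|X|$.
\end{theorem}

The next facts are standard, and we include their short proofs.

\begin{lemma}[\cite{PP2}]\label{lem:giant}
Let $\eps\leq 1/2$ and let $G$ be an $\eps$-coherent graph on $n$ vertices. Then $\eps n>1$, and every set $X$ of at least $3\eps n$ vertices has a connected subset of size greater than $|X|-\eps n$.
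\end{lemma}

\begin{proof}
Since $G$ is $\eps$-sparse, it has two non-adjacent vertices. They form an anticomplete pair, so $\eps n>1$. Let $X_1,X_2,\ldots$ be the components of $G[X]$, and take the least $i$ such that $|X_1\cup\dots\cup X_i|\geq\eps n$. The components before $X_i$ contain fewer than $\eps n$ vertices, and by coherence so do those after $X_i$. Hence $|X_i|>\eps n$. Coherence then gives $|X\setminus X_i|<\eps n$.
\end{proof}

Finally we recall the main result of \cite{PP2}. The path $P$ in the statement need not be induced.

\begin{theorem}[\cite{PP2}]\label{th:fillet}
For every graph $F$ and every path $P$ of $F$ there is $\eps>0$ such that every $\eps$-coherent graph has an induced subgraph obtained from $F$ by subdividing each edge outside $P$ at least once, and leaving the edges of $P$ unsubdivided.
\end{theorem}

\section{Proving the optimal trade-off}\label{sec:tradeoff}

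The positive part of Theorem~\ref{th:tradeoff} will follow from a one-sided statement.

\begin{theorem}\label{th:sparse}
For all positive integers $\ell$ and $q$ there is $\eps>0$ with the following property. Let $t\geq 1$ be an integer, and let $G$ be an $\eps$-sparse and $(\eps n^{1-1/t}/t,\ \eps n/t)$-coherent graph on $n\geq 2$ vertices. Then every residue class modulo $q$ contains the length of a hole of $G$ that is longer than $\ell$.
\end{theorem}

We first build a structure that turns suitable paths into holes (Lemmas~\ref{lem:close} and~\ref{lem:frame}). We then explain how to find such paths (Lemmas~\ref{lem:reach} and~\ref{lem:path}), and combine the two in Subsection~\ref{sub:proof}.

\subsection{Frames}

Informally, a frame offers two independent ways of going from a vertex $p$ to a large set $W$. The first goes through sets $C$ and $A$, and sees $W$ only at its last vertex. The second goes through a set $D$, and is used to rank the vertices of $W$.

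Formally, a \emph{frame} in $G$ consists of pairwise disjoint sets $\{p\},C,A,D,W$ such that:
\begin{itemize}
\item $C$ and $D$ are connected, and $p$ has a neighbor in each of them;
\item each vertex of $A$ has a neighbor in $C$;
\item each vertex of $W$ has a neighbor in $A$ and a neighbor in $D$;
\item $W$ is anticomplete to $C\cup\{p\}$, and $D$ is anticomplete to $A\cup C$.
\end{itemize}

Given a frame, we fix the following objects. For $v\in A$, let $R_v$ be a shortest path from $p$ to $v$ in $G[C\cup\{p,v\}]$. Order $D$ as $d_1,d_2,\ldots$ so that each $d_i$ has a neighbor in $\{p,d_1,\ldots,d_{i-1}\}$. Let $Q_i$ be a shortest path from $p$ to $d_i$ in $G[\{p,d_1,\ldots,d_i\}]$. The \emph{rank} $f(u)$ of $u\in W$ is the least $i$ such that $u$ is adjacent to $d_i$, and the vertices of $A$ have rank $\infty$. A \emph{rank class} is the set of all vertices of $W$ with a given rank. Each rank class lies in the neighborhood of one vertex of $D$.

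A path of $G[A\cup W]$, not necessarily induced, is \emph{descending} if the ranks strictly decrease along it. For $x\in U\subseteq W$, we say that $x$ \emph{reaches} $y$ \emph{in} $U$ if $G[U]$ contains a descending path from $x$ to $y$, possibly of length zero. A set reaches $y$ if one of its vertices does.

\begin{lemma}\label{lem:close}
Let $u_0,u_1,\ldots,u_j$ be an induced descending path with $u_0\in A$ and $j\geq1$. Then $G$ has a hole of length $|R_{u_0}|+j+1+|Q_{f(u_j)}|$.
\end{lemma}

\begin{proof}
Let $i=f(u_j)$. Follow $R_{u_0}$ from $p$ to $u_0$, then the given path to $u_j$, then the edge $u_jd_i$, and return to $p$ along $Q_i$. This cycle has the announced length, which is at least $4$. Each of the three paths is induced, so only edges between them have to be examined.

The sets $V(R_{u_0})\setminus\{p\}\subseteq A\cup C$ and $V(Q_i)\setminus\{p\}\subseteq D$ are anticomplete. The vertices $u_1,\ldots,u_j$ belong to $W$, so they have no neighbor in $V(R_{u_0})\setminus\{u_0\}$. The vertices $u_1,\ldots,u_{j-1}$ have rank greater than $i$, so they have no neighbor on $Q_i$. Finally $u_j$ has rank $i$, so its only neighbor on $Q_i$ is $d_i$.
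\end{proof}

To control the size of the rank classes later, we need to place $D$ and $W$ in two sets chosen in advance. We cannot decide which set receives which, but this will not matter.

\begin{lemma}\label{lem:frame}
Let $G$ be an $\eps$-coherent graph on $n$ vertices, and let $Y_1,Y_2$ be disjoint sets of at least $\sigma n$ vertices each, where $\sigma\geq100\eps$. Then $G$ has a frame with $|W|\geq\sigma n/20$, in which one of $Y_1,Y_2$ contains $W$ and the other contains $D$.
\end{lemma}

\begin{proof}
We may assume that $|Y_1|=|Y_2|=s$, where $s=\lceil\sigma n\rceil\geq100\eps n$. Let $Y=Y_1\cup Y_2$. By Lemma~\ref{lem:giant}, $Y_1$ has a connected subset of size greater than $s-\eps n$. Inside this subset, grow a connected set $C$ one vertex at a time, and stop as soon as $|N[C]\cap Y|\geq s/10$. Each step adds fewer than $\eps n+1\leq2\eps n$ vertices to $N[C]$, so $|N[C]\cap Y|\leq 0.12s$.

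Let $Y'=Y\setminus N[C]$ and $Z=N(C)\cap Y$. The set $Y'$ is anticomplete to $C$ and has more than $s$ vertices, so $|C|<\eps n$. Therefore $|Z|\geq s/10-\eps n\geq\eps n$, and fewer than $\eps n$ vertices of $Y'$ have no neighbor in $Z$. We can thus choose a minimal set $A\subseteq Z$ with $|N(A)\cap Y'|\geq s/5$. By minimality, $|N(A)\cap Y'|\leq s/5+\eps n\leq0.21s$.

Choose $\{i,j\}=\{1,2\}$ so that $W_0=N(A)\cap Y'\cap Y_i$ has at least $s/10$ vertices. The set $(Y_j\cap Y')\setminus N(A)$ has at least $s-0.12s-0.21s\geq s/2$ vertices. By Lemma~\ref{lem:giant}, it has a connected subset $D$ with $|D|\geq\eps n$. By coherence, some $p\in Z$ has a neighbor in $D$, and $p\notin A$ because $A$ is anticomplete to $D$.

Let $W$ consist of the vertices of $W_0$ that have a neighbor in $D$ and are not adjacent to $p$. Then $|W|\geq s/10-2\eps n\geq s/20$, and we have the required frame.
\end{proof}

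\subsection{Descending paths}

The two lemmas of this subsection adapt arguments of Pach and Tomon \cite{PT} to our setting. In both of them a frame of an $n$-vertex graph $G$ is given. The first says that if there are enough layers, then a single vertex reaches a large set.

\begin{lemma}\label{lem:reach}
Let $t\geq1$ be an integer, let $b>0$ and $a=bn^{-1/t}$, and assume that $G$ is $(a,b)$-coherent. Let $L_0,\ldots,L_t$ be subsets of $U\subseteq W$, each of size at least $3b$. Assume that for each $i<t$, all ranks in $L_i$ are greater than all ranks in $L_{i+1}$. Then some vertex of $L_0$ reaches in $U$ at least $a$ vertices of $L_t$.
\end{lemma}

\begin{proof}
Let $r=\lceil n^{1/t}\rceil\leq2n^{1/t}$. We construct sets $S_i\subseteq L_0$ with $|S_i|\leq\lceil n/r^i\rceil$ such that $S_i$ reaches in $U$ at least $a$ vertices of $L_i$. We start with $S_0=L_0$.

Suppose that $S_i$ is constructed and $i<t$. By coherence, more than $2b$ vertices of $L_{i+1}$ have a neighbor among the vertices of $L_i$ reached by $S_i$. All of them are reached by $S_i$. Split $S_i$ into $r$ parts of size at most $\lceil|S_i|/r\rceil\leq\lceil n/r^{i+1}\rceil$. One part reaches more than $2b/r\geq a$ vertices of $L_{i+1}$, and we take it as $S_{i+1}$. Since $r^t\geq n$, the set $S_t$ is a single vertex.
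\end{proof}

The second lemma turns reachability into an induced path that starts in $A$.

\begin{lemma}\label{lem:path}
Let $k\geq1$ and let $W'\subseteq W$ be non-empty. Assume that $G$ has maximum degree at most $|W'|/8^k$. Assume also that each $U\subseteq W'$ with $|U|\geq|W'|/8^k$ has a vertex that reaches in $U$ at least $|U|/4$ vertices. Then there is an induced descending path $u_0,u_1,\ldots,u_k$ with $u_0\in A$ and $u_1,\ldots,u_k\in W'$.
\end{lemma}

\begin{proof}
For $i=0,\ldots,k$ we construct such a path $u_0,\ldots,u_i$ together with a set $T_i\subseteq W'$ such that:
\begin{itemize}
\item $|T_i|\geq|W'|/(4\cdot8^i)$;
\item $T_i$ is anticomplete to $\{u_0,\ldots,u_{i-1}\}$;
\item each vertex of $T_i$ is the end of a descending path of positive length that starts at $u_i$ and has all its other vertices in $T_i$.
\end{itemize}
To start, take $x\in W'$ that reaches in $W'$ at least $|W'|/4$ vertices. Let $T_0$ be the set of these vertices, and let $u_0$ be a neighbor of $x$ in $A$.

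Suppose that the construction is done for some $i<k$, and let $U$ be the set of vertices of $T_i$ not adjacent to $u_i$. Then $|U|\geq|T_i|/2\geq|W'|/8^k$. So some $x\in U$ reaches in $U$ a set $X$ of at least $|T_i|/8$ vertices. Let $u_i,y_1,\ldots,y_m=x$ be a shortest descending path with $y_1,\ldots,y_m\in T_i$. We have $m\geq2$ since $x\in U$, and by minimality none of $y_2,\ldots,y_m$ is adjacent to $u_i$. Set $u_{i+1}=y_1$ and $T_{i+1}=\{y_2,\ldots,y_m\}\cup X$. The path $u_0,\ldots,u_{i+1}$ is induced because $y_1\in T_i$, and $T_{i+1}$ has the three properties.
\end{proof}

\subsection{Holes of every residue}\label{sub:proof}

The layers of Lemma~\ref{lem:reach} cannot share a rank, and a rank class may be much larger than a layer. So we distinguish two cases. If there are two large sets with low degrees between them, we build the frame on these sets, and the rank classes are small. If there are no such sets, then high degrees are available everywhere, and Lemma~\ref{lem:reach} is not needed.

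\begin{proof}[Proof of Theorem~\ref{th:sparse}]
Define
\[
k=\ell+q,\qquad \beta=\frac1{20q\cdot8^k},\qquad \gamma=\frac\beta{15},\qquad \eps=\frac{\beta\gamma^2}{100}.
\]
Let $t$ and $G$ be as in the statement, and write $b=\eps n/t$ and $a=bn^{-1/t}$. Since $a\leq b\leq\eps n$, the graph $G$ is $\eps$-coherent. We first choose $\sigma$ and two disjoint sets $Y_1,Y_2$ of size at least $\sigma n$.

\medskip\noindent\textbf{Case 1: there are disjoint sets $Y_1,Y_2'$ of size at least $\gamma n$ such that each vertex of $Y_1$ has fewer than $b$ neighbors in $Y_2'$.}

There are fewer than $bn$ edges between these sets. Hence fewer than $\gamma n/2$ vertices of $Y_2'$ have at least $2b/\gamma$ neighbors in $Y_1$. Delete these vertices to obtain $Y_2$, and set $\sigma=\gamma/2$. Now each vertex of either of $Y_1,Y_2$ has fewer than $2b/\gamma$ neighbors in the other.

\medskip\noindent\textbf{Case 2: there are no such sets.}

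Set $\sigma=1/3$, and let $Y_1,Y_2$ be any disjoint sets of size $\lfloor n/2\rfloor\geq n/3$.

\medskip
In both cases $\sigma\geq\gamma/2\geq100\eps$, and we take a frame given by Lemma~\ref{lem:frame}. Its rank classes have fewer than $\eps n$ vertices. In Case~1 they have fewer than $2b/\gamma$ vertices, since $D$ and $W$ lie in different sets among $Y_1,Y_2$. By the pigeonhole principle, there is $W'\subseteq W$ with $|W'|\geq\sigma n/(20q)$ such that the lengths $|Q_{f(u)}|$ for $u\in W'$ are all congruent modulo $q$.

We check the hypotheses of Lemma~\ref{lem:path} for $W'$. We have
\begin{equation}\label{eq:size}
\frac{|W'|}{8^k}\ \geq\ \beta\sigma n\ \geq\ \frac{\beta\gamma n}2\ =\ \frac{50\eps n}\gamma ,
\end{equation}
so the condition on the degrees holds. Let $U\subseteq W'$ with $|U|\geq|W'|/8^k$. By \eqref{eq:size}, $\eps n\leq|U|/20$. Sort $U$ by decreasing rank, and cut it into consecutive parts $U_1,U_2,U_3$ without separating vertices of equal rank. We can do so with $|U_1|$ and $|U_2|$ between $|U|/5$ and $|U|/5+\eps n\leq|U|/4$. Then $|U_3|\geq|U|/2$.

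We claim that some vertex $x$ reaches in $U$ at least $a$ vertices of $U_1\cup U_2$.

In Case~1, cut consecutive layers out of $U_1$, again without separating vertices of equal rank, and close each layer as soon as it has $3b$ vertices. Each layer has fewer than $3b+2b/\gamma\leq5b/\gamma$ vertices. By \eqref{eq:size},
\[
(t+1)\,\frac{5b}\gamma\leq\frac{10\eps n}\gamma\leq|U_1| ,
\]
so we obtain at least $t+1$ layers, and Lemma~\ref{lem:reach} proves the claim.

In Case~2, both $U_1$ and $U_2$ have at least $\beta\sigma n/5=\gamma n$ vertices. Since we are not in Case~1, some $x\in U_1$ has at least $b\geq a$ neighbors in $U_2$, and this proves the claim.

By coherence, fewer than $b$ vertices of $U_3$ have no neighbor in the set given by the claim. So $x$ reaches in $U$ at least $|U|/2-b\geq|U|/4$ vertices, as required.

Lemma~\ref{lem:path} now gives an induced descending path $u_0,\ldots,u_k$ with $u_0\in A$ and all other vertices in $W'$. Apply Lemma~\ref{lem:close} to its initial segments $u_0,\ldots,u_j$ for $j=\ell,\ldots,\ell+q-1$. The resulting holes are longer than $\ell$. In their lengths $|R_{u_0}|+j+1+|Q_{f(u_j)}|$, only the term $j$ varies modulo $q$. Hence every residue occurs.
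\end{proof}

\subsection{Sharpness}

The matching construction is the layered poset of Fox \cite{Fox}, with the number of layers left as a parameter. We use the theorem of Marcus, Spielman and Srivastava \cite{MSS}: for all $d\geq3$ and all $s$, there is a $d$-regular bipartite multigraph with $s$ vertices on each side whose biadjacency matrix $M$ has all its non-trivial singular values at most $2\sqrt{d-1}$.

For a non-empty set $X$ contained in one side, this gives $\|M\mathbf 1_X\|^2\leq d^2|X|^2/s+4d|X|$, and the same holds for the other side with the transpose of $M$. The vector $M\mathbf 1_X$ is supported on $N(X)$ and its entries sum to $d|X|$. So the Cauchy-Schwarz inequality yields the usual expansion bound
\begin{equation}\label{eq:exp}
|N(X)|\geq\frac{|X|}{|X|/s+4/d}.
\end{equation}

\begin{lemma}\label{lem:sharp}
For all $t\geq1$ and $n\geq t\cdot16^t$, some comparability graph on $n$ vertices has no pure pair $(A,B)$ with $|A|\geq100\,n^{1-1/t}/t$ and $|B|\geq10\,n/t$.
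\end{lemma}

\begin{proof}
Let $s=\lceil n/t\rceil$, $d=\lfloor s^{1/t}\rfloor\geq16$ and $\theta=4s/d\leq s/4$. Take disjoint layers $V_1,\ldots,V_t$ of size $s$, and join consecutive layers by a multigraph as above. By \eqref{eq:exp}, a subset $X$ of a layer has at least $2|X|$ neighbors in each adjacent layer if $|X|\leq\theta$, and more than $s/2$ if $|X|>\theta$. Write $x\preceq y$ if $x=y$ or there is a path from $x$ to $y$ along which the layer index increases. Let $G$ be the comparability graph of this partial order. It has $ts\geq n$ vertices, and it suffices to prove the statement for $G$, since we may then delete vertices.

Suppose that $(A,B)$ is a pure pair with the sizes in the statement. As $s\leq2n/t$, $d\geq s^{1/t}/2$ and $t^{1/t}<3/2$, we have $|B|\geq5s$ and
\[
4\theta\leq32s^{1-1/t}\leq64\,t^{1/t}\,\frac{n^{1-1/t}}t<|A| .
\]
All degrees of $G$ are at most $2(d+\dots+d^{t-1})\leq d^t\leq s$, so the pair is anticomplete.

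We claim that if $i<t$ and $Z\subseteq V_1\cup\dots\cup V_i$ has more than $2\theta$ vertices, then more than $s/2$ vertices of $V_{i+1}$ are above some vertex of $Z$. Let $z_j$ be the number of $y\in V_j$ such that $x\preceq y$ for some $x\in Z$. If $z_j>\theta$ for some $j\leq i$, then $z_{j+1},\ldots,z_{i+1}$ all exceed $s/2$. Otherwise $z_{j+1}\geq2z_j$ for all $j<i$, so $|Z|\leq z_1+\dots+z_i\leq2z_i\leq2\theta$, a contradiction. This proves the claim, and its mirror image holds by symmetry.

Choose $i$ such that at least half of $A$ lies in layers of index at most $i$, and at least half lies in layers of index at least $i$. At most $3s$ vertices of $B$ lie in layers of index $i-1$, $i$ or $i+1$. By symmetry, we may assume that at least $s>2\theta$ vertices of $B$ lie in layers of index at least $i+2$. By the claim and its mirror image, some vertex of $V_{i+1}$ is both above a vertex of $A$ and below a vertex of $B$. These two vertices are adjacent in $G$, a contradiction.
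\end{proof}

We can now assemble the main result of this section.

\begin{proof}[Proof of Theorem~\ref{th:tradeoff}]
The second statement is Lemma~\ref{lem:sharp}. For the first, let $\ell$ be the least element of $\Lambda$ and $q$ its difference. Take $\eps$ from Theorem~\ref{th:sparse}, take $\delta\leq 1$ from Theorem~\ref{th:rodl} applied to the cycle $C_\ell$ and to $\eps$, and set $c=\eps\delta$.

If $\delta n\leq1$, then any two vertices form a suitable pair. Otherwise, up to replacing $G$ by $\overline G$, some induced subgraph $G'$ on $m\geq\delta n>1$ vertices is $\eps$-sparse. It has no hole of length in $\Lambda$. By Theorem~\ref{th:sparse}, it has an anticomplete pair with sides of size at least $\eps m^{1-1/t}/t\geq cn^{1-1/t}/t$ and $\eps m/t\geq cn/t$.
\end{proof}

\section{Strong \EH\ property}\label{sec:SEH}

\subsection{For patterns with a bipartite realization}

Theorem~\ref{th:fillet} gives no information on the lengths of the subdivided edges. However, we can gain control of them by keeping a few edges unsubdivided. Given a graph $F$ and a matching $M$ of $F$, call \emph{$(F,M)$-subdivision} a graph obtained by subdividing each edge outside $M$ at least once, and no edge of $M$.

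\begin{lemma}\label{lem:matching}
For every graph $F$ and every non-empty matching $M$ of $F$ there is $\eps>0$ such that every $\eps$-coherent graph contains an $(F,M)$-subdivision as an induced subgraph.
\end{lemma}

\begin{proof}
Let $M=\{x_1y_1,\ldots,x_my_m\}$. For each $i<m$, add a new vertex $z_i$ adjacent to $y_i$ and $x_{i+1}$. Apply Theorem~\ref{th:fillet} with the path $x_1,y_1,z_1,x_2,y_2,\ldots,x_m,y_m$, and then delete the vertices $z_i$.
\end{proof}

In an $(F,M)$-subdivision, every edge outside $M$ has an end that is a subdividing vertex. We will use the following consequence. A subgraph formed by whole subdivided edges, edges of $M$ and vertices of $F$ is induced, provided that it contains each edge of $M$ of which it contains both ends.

A \emph{switch} from $s$ to $s'$ consists of two further vertices $x,y$, the edge $xy$, which is put in $M$, and the four edges $sx,sy,xs',ys'$. Suppose that these four edges are subdivided into paths of lengths $\lambda_1,\lambda_2,\lambda_3,\lambda_4$ respectively. Then the switch contains four induced paths from $s$ to $s'$. Two of them avoid the edge $xy$ and two of them use it, and their lengths are
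\[
\lambda_1+\lambda_3,\qquad\lambda_2+\lambda_4,\qquad\lambda_1+1+\lambda_4,\qquad\lambda_2+1+\lambda_3 .
\]
Whatever the $\lambda_i$ are, the sum of the last two lengths exceeds the sum of the first two by exactly $2$. A \emph{chain} of $L$ switches is obtained by putting $L$ switches in series.

\begin{lemma}\label{lem:chain}
Let $q$ be a positive even integer and let $L\geq q^5$. For every subdivided chain of $L$ switches there is $\pi\in\{0,1\}$ with the following property. For each integer $r\equiv\pi\pmod2$, the chain contains an induced path between its two ends whose length is at least $L$ and congruent to $r$ modulo $q$.
\end{lemma}

\begin{proof}
At least $q$ of the switches have the same values of $(\lambda_1,\ldots,\lambda_4)$ modulo $q$. Group $q$ of them into $q/2$ pairs. In each pair, take the first path in one switch and the second path in the other. In all other switches take the first path. This gives an induced path between the ends of the chain, and we let $\pi$ be the parity of its length. Taking the third and fourth paths in one of the pairs instead increases the length by $2$ modulo $q$. Doing this in $0,1,\ldots,q/2-1$ pairs gives all the required residues.
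\end{proof}

We call such a value $\pi$ the \emph{color} of the chain, making an arbitrary choice if both values are possible. It remains to arrange the colors of the chains, and here bipartiteness is used.

\begin{theorem}\label{th:bip}
If a pattern $\Pi$ has a bipartite realization, then there is $\eps>0$ such that every $\eps$-coherent graph contains a realization of $\Pi$ as an induced subgraph.
\end{theorem}

\begin{proof}
Let $H$ be the underlying graph of $\Pi$, with $h\geq 1$ vertices and $m$ edges. Fix a bipartite realization, and let $\ell_e$ be the length of the path that replaces $e$ in it. There is a map $\chi:V(H)\to\{0,1\}$ such that $\ell_{uv}\equiv\chi(u)+\chi(v)\pmod2$ for every edge $uv$. Let $q$ be a positive even common multiple of the differences of the progressions $\Lambda_e$. Let $L$ be an integer that is at least $q^5$ and at least every $\ell_e$. Any integer that is at least $L$ and congruent to $\ell_e$ modulo $q$ belongs to $\Lambda_e$.

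We define a graph $F$ with a matching $M$. Take $h+m$ disjoint edges $a_ib_i$, called \emph{blocks}, and put them in $M$. Take $(h+m)4^{h+m}$ further vertices, called \emph{connectors}. Join each connector to each $a_i$ and to each $b_i$ by its own chain of $L$ switches. By Lemma~\ref{lem:matching}, it suffices to find an induced realization of $\Pi$ in an arbitrary $(F,M)$-subdivision.

The chains at a connector can be colored in at most $4^{h+m}$ ways. So we can keep $h+m$ connectors such that, for each end $z$ of a block, all the chains from $z$ to these connectors have the same color $\pi(z)$. One of the following two cases occurs.

\medskip\noindent\textbf{Case 1: at least $h$ blocks satisfy $\pi(a_i)\neq\pi(b_i)$.}

Give each vertex $u$ of $H$ its own such block, and represent $u$ by the end $z_u$ of this block with $\pi(z_u)=\chi(u)$. Give each edge $uv$ its own connector, and join $z_u$ to $z_v$ through the two chains that lead to this connector. Their colors sum to $\ell_{uv}$ modulo $2$.

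\medskip\noindent\textbf{Case 2: at least $m$ blocks satisfy $\pi(a_i)=\pi(b_i)$.}

Represent the vertices of $H$ by distinct connectors, and give each edge $uv$ its own such block $a_ib_i$. If $\ell_{uv}$ is even, join $u$ to $v$ through their two chains to $a_i$. If $\ell_{uv}$ is odd, use the chain from $u$ to $a_i$, the edge $a_ib_i$, and the chain from $b_i$ to $v$. Again the two colors, plus one if the edge $a_ib_i$ is used, sum to $\ell_{uv}$ modulo $2$.

\medskip
In both cases, Lemma~\ref{lem:chain} lets us choose paths in the two chains so that the path representing $uv$ has length at least $L$ and congruent to $\ell_{uv}$ modulo $q$. Distinct edges of $H$ use distinct chains. Whenever both ends of an edge of $M$ are used, so is the edge itself. We have therefore found an induced realization of $\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pattern}]
Lemma~\ref{lem:sharp} shows that perfect graphs do not have the Strong \EH\ property, so (i) implies (ii).

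Suppose that (iii) fails, so that every realization contains an odd cycle. Since all edges of $H$ are subdivided, this cycle is induced and has length at least $7$. Neither a perfect graph nor its complement has an odd hole, so all perfect graphs belong to $\mathcal C_\Pi$. Hence (ii) implies (iii).

Finally, assume (iii). Take $\eps\leq 1$ from Theorem~\ref{th:bip}, and take $\delta$ from Theorem~\ref{th:rodl} applied to a realization of $\Pi$ and to $\eps$. Let $G\in\mathcal C_\Pi$ have $n\geq2$ vertices. If $\delta n\leq1$, any two vertices form a pure pair of size at least $\eps\delta n$. Otherwise $G$ or $\overline G$ has an $\eps$-sparse induced subgraph on at least $\delta n>1$ vertices. By Theorem~\ref{th:bip} this subgraph is not $\eps$-coherent, so it has an anticomplete pair of size at least $\eps\delta n$. This proves (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dichotomy}]
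Suppose that $\Lambda$ contains an even number, and let $q$ be its difference. Consider the pattern on a triangle that assigns $\Lambda$ to one edge and $\{2q,4q,6q,\ldots\}$ to the other two. All its realizations are holes of length in $\Lambda$, and some of them are bipartite. Theorem~\ref{th:pattern} gives $p_\Lambda(n)=\Omega(n)$, and clearly $p_\Lambda(n)\leq n/2$.

Suppose now that all elements of $\Lambda$ are odd. The first statement of Theorem~\ref{th:tradeoff} with $t=\lceil\log n\rceil$ gives $p_\Lambda(n)=\Omega(n/\log n)$. Comparability graphs are perfect, so they have no hole and no antihole of length in $\Lambda$. For $n\geq32$ and $t=\lfloor(\log n)/5\rfloor$ we have $n\geq t\cdot16^t$. The second statement of Theorem~\ref{th:tradeoff} then gives $p_\Lambda(n)<100n/t=\mathcal O(n/\log n)$.
\end{proof}

\subsection{Consequences for Clique-Stable Set separation}

The classes $\mathcal C_\Pi$ are hereditary, so the argument of \cite{BLT} applies to them. We give it in the form of a protocol, which also provides extended formulations.

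\begin{coro}\label{cor:CS}
Let $\Pi$ be a pattern with a bipartite realization, and let $G\in\mathcal C_\Pi$ have $n$ vertices. Then Alice and Bob can decide deterministically with $\mathcal O(\log n)$ bits whether a clique and a stable set of $G$ intersect, and $G$ has a CS-separator of size $n^{\mathcal O(1)}$. If moreover $G$ is perfect, then its Stable Set polytope has an extended formulation of size $n^{\mathcal O(1)}$. The implicit constants depend only on $\Pi$.

In particular, these conclusions hold for graphs with no hole and no antihole of length in a fixed progression that contains an even number.
\end{coro}

\begin{proof}
Let $c>0$ be the constant given by Theorem~\ref{th:pattern}. For each $X\subseteq V(G)$ with $|X|\geq2$, fix a pure pair of $G[X]$ of size at least $c|X|$. Let $K$ be Alice's clique and $S$ be Bob's stable set. The players maintain a set $X\supseteq K\cap S$, starting with $X=V(G)$.

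If the pair of $G[X]$ is anticomplete, then $K$ misses one of its sides, and Alice names such a side with one bit. If it is complete, then $S$ misses one of its sides, and Bob names such a side. The named side is removed from $X$. After $\mathcal O(\log n)$ rounds a single vertex remains, and two more bits decide whether it belongs to $K\cap S$.

Each transcript defines a cut. Put the vertices removed by Bob on the clique side, and those removed by Alice on the stable set side. Put the last vertex on the clique side if and only if it belongs to $K$. If $K\cap S=\emptyset$, this cut separates $K$ from $S$. There are $n^{\mathcal O(1)}$ transcripts, so we obtain the required CS-separator.

Finally, Yannakakis \cite{Yan} proved that for a perfect graph, a deterministic protocol with $k$ bits for this problem gives an extended formulation of the Stable Set polytope of size $\mathcal O(2^k+n)$. The last sentence of the statement follows by taking the pattern on a triangle used in the proof of Theorem~\ref{th:dichotomy}.
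\end{proof}

\end{document}
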